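\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\SEP}{\mathrm{SEP}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bF}{\mathbf{F}}

\begin{document}

\title[A short proof for the limit of separable permutations]
{A Short Proof of the Infinite Limit Theorem for Separable Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60C05, 60B10, 05A05}
\keywords{separable permutations, weak convergence, Schr\"oder numbers}

\begin{abstract}
Let $P_n^{\sep}$ be the law of a uniformly random separable permutation of length $n$, viewed as a sequence with entries in $\N\cup\{\infty\}$. Pinsky described the weak limit of these laws as a regenerative concatenation of finite permutations and runs of infinities. We give a short, elementary and self-contained proof, based on repeatedly extracting the longest term of a normal form. The statement needs one correction: two random variables that were declared independent are in fact dependent. The formula for the limit and the individual distributions of the random variables in it are unchanged.
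\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

We write permutations in one-line notation, and all of them are nonempty. For finite sequences $\alpha$ and $\beta$, let $|\alpha|$ be the length of $\alpha$, let $\alpha+c$ be the result of adding $c$ to each of its entries, and let $\alpha*\beta$ be the concatenation. The \emph{direct sum} and the \emph{skew sum} of two permutations are
$$
\alpha\oplus\beta=\alpha*(\beta+|\alpha|),\qquad
\alpha\ominus\beta=(\alpha+|\beta|)*\beta .
$$
Each of these operations is associative. A permutation that is not a direct sum is called \emph{indecomposable}, and one that is not a skew sum is called \emph{skew indecomposable}. The \emph{separable} permutations form the smallest family that contains the permutation $1$ and is closed under $\oplus$ and $\ominus$. Write $\SEP(n)$ for the set of those of length $n$, $s_n$ for its cardinality, and $P_n^{\sep}$ and $E_n^{\sep}$ for the uniform measure on it and the corresponding expectation.

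Let $\N^*=\N\cup\{\infty\}$ be the one-point compactification of $\N$. Let $S(\N,\N^*)$ be the space of infinite sequences in $\N^*$ in which no finite value is repeated, with the product topology. A permutation $\sigma$ of length $n$ is regarded as the point $\sigma*(n+1,n+2,\dots)$ of this space.

Weak limits in $S(\N,\N^*)$ were studied by Pinsky, first for permutations avoiding a pattern of length three \cite{P1} and then for separable permutations \cite{P2}. Park and Rizzolo \cite{PR} later treated all patterns of length three by means of Galton--Watson trees. For separable permutations, the only derivation we know of is the one in \cite{P2}. It passes from the asymptotics of $s_n$ to conditional limit laws with atoms at infinity, and then analyzes a chain with four states. It is presented informally, with one path of the chain verified rigorously. Here we give a complete proof in which these steps are replaced by one exact count.

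We first describe the limit, following \cite{P2}. Put
$$
q=\sqrt2-1,\qquad \rho=q^2=1-2q=3-2\sqrt2,
$$
and let $a_1=1$ and $a_j=\frac12s_j$ for $j\ge2$. Consider the four distributions
\begin{equation}\label{laws}
\begin{aligned}
&P(\chi=0)=P(\chi=1)=\tfrac12; &\qquad& P(G=g)=(1-q)q^g,\quad g\ge0;\\
&P(L=j)=\frac{2a_j\rho^j}{1-q},\quad j\ge1; && P(R=j)=\frac{s_j\rho^j}{q},\quad j\ge1.
\end{aligned}
\end{equation}
(The last two have total mass one by Proposition \ref{ratio} below.) For $k,m\ge1$, let $\chi^{(k)},G^{(k)},L^{(k)},R^{(k)}_m$ be copies of $\chi,G,L,R$. For each interval of integers $I=[h+1,h+j]$, with $h\ge0$ and $j\ge1$, let $\Pi^{\sep}(I)$ be distributed as $\alpha+h$, where $\alpha$ is uniform among the indecomposable members of $\SEP(j)$. Take all of these random variables to be independent, and define
\begin{equation}\label{N}
N^{(k)}=\Big\lfloor\frac{G^{(k)}+\chi^{(k)}}2\Big\rfloor .
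\end{equation}

The limit is built in stages. At stage $k$, one skips the $D^{(k)}$ smallest integers that are still available, and then writes down either an arrangement of the next $L^{(k)}$ integers or a run of $L^{(k)}$ infinities. To be precise, let
\begin{equation}\label{DH}
D^{(k)}=\sum_{m=1}^{N^{(k)}}R_m^{(k)},\qquad
H_k=\sum_{i=1}^kD^{(i)}+\sum_{i=1}^{k-1}\chi^{(i)}L^{(i)},
\end{equation}
let $\infty^{(j)}$ denote a run of $j$ infinities, and set
\begin{equation}\label{X}
X=B_1*B_2*\cdots,\qquad
B_k=\begin{cases}
\Pi^{\sep}\big([H_k+1,H_k+L^{(k)}]\big),&\chi^{(k)}=1;\\
\infty^{(L^{(k)})},&\chi^{(k)}=0.
\end{cases}
\end{equation}

\begin{theorem}\label{thm}
As $n\to\infty$, the measures $P_n^{\sep}$ converge weakly on $S(\N,\N^*)$ to the law of $X$.
\end{theorem}

This is Theorem 1 of \cite{P2}, with one correction. By \eqref{N} and the identity $1-q^2=2q$, each pair $(\chi^{(k)},N^{(k)})$ has the law
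\begin{equation}\label{joint}
P(\chi=0,N=j)=q\rho^j,\quad j\ge0;\qquad
P(\chi=1,N=j)=\begin{cases}\frac{1-q}2,&j=0;\\ \rho^j,&j\ge1.\end{cases}
\end{equation}
Hence $P(N=0)=\frac{\sqrt2}2$ and $P(N=j)=\sqrt2\,\rho^j$ for $j\ge1$, exactly as in \cite{P2}. The laws of $\chi$, $L$, $R$ and the formulas \eqref{DH} and \eqref{X} also agree with those given there. However, \cite{P2} takes $\chi^{(k)}$ and $N^{(k)}$ to be independent. With that assumption the statement is false, and \eqref{joint} is the only coupling that makes it true.

\begin{proposition}\label{forced}
Replace \eqref{joint} by a different joint law with the same marginals, keeping the pairs $(\chi^{(k)},N^{(k)})$ independent of one another and of the variables $L^{(k)}$, $R^{(k)}_m$, $\Pi^{\sep}(I)$. Let $X'$ be the sequence then given by \eqref{DH} and \eqref{X}.

\noindent i. The law of $X'$ is not the weak limit of $P_n^{\sep}$.

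\noindent ii. If $\chi^{(k)}$ and $N^{(k)}$ are independent, this is visible in the first entry:
$$
P(X'_1=1)=\frac{\sqrt2-1}2\approx0.207,\qquad
\lim_{n\to\infty}P_n^{\sep}(\sigma_1=1)=3-2\sqrt2\approx0.172 .
$$
\end{proposition}

The idea of the proof of Theorem \ref{thm} is as follows. A separable permutation can be written in exactly one way as an alternating sum starting from $1$. Deleting the longest term leaves what we call a frame. A given frame of size $m<n/2$ occurs with probability exactly $s_{n-m}/s_n$, which tends to $\rho^m$. These limits add up to one by a geometric series, so no tail estimate is needed. Each frame supplies one piece $B_k$, and the next frame is found inside the deleted term.

Several of the ingredients are known. Up to a symmetry of the square, the alternating sum is the standard decomposition of a separable permutation around its largest entry; see \cite{Sta} and \cite[Section 1.1]{CKZ}. Replacing a largest component by a placeholder, so that the remainder has a Boltzmann limit, is the basic device in the theory of convergent Gibbs partitions \cite{Stu}, and it was applied to permutations in \cite{BBFS}. Our nested frames play the role of the spine in the local limit of a conditioned Galton--Watson tree \cite{J,PR}. We use no result from these papers or from \cite{P2}.

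Separable permutations have also been studied in two other topologies. Their scaling limit was found in \cite{BBFGP}, and their local limit around a uniformly chosen entry in \cite{BBFS}. Those limits do not describe the values of the first few entries.

Section \ref{prelim} establishes the normal form and the limit of $s_{n-1}/s_n$. Theorem \ref{thm} is proved in Section \ref{thmpf}, and Proposition \ref{forced} in Section \ref{proppf}.

\section{Preliminary results on normal forms and Schr\"oder numbers}\label{prelim}

A \emph{normal form} is an expression
\begin{equation}\label{nf}
1\circ_1\tau_1\circ_2\tau_2\cdots\circ_r\tau_r,\qquad r\ge0,
\end{equation}
evaluated from left to right, in which the \emph{terms} $\tau_i$ are separable permutations and the operations $\circ_i$ alternate between $\oplus$ and $\ominus$.

\begin{proposition}\label{normal}
Every separable permutation $\sigma$ has exactly one normal form. If $|\sigma|\ge2$, then $\sigma$ is indecomposable if and only if $\circ_r=\ominus$, and skew indecomposable if and only if $\circ_r=\oplus$. For every $j\ge1$, there are $a_j$ permutations of each of these two kinds in $\SEP(j)$.
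\end{proposition}

\begin{proof}
We use induction on $|\sigma|$, the case $\sigma=1$ being clear. Let $\sigma=\alpha\circ\beta$, with $\alpha,\beta$ separable and $\circ\in\{\oplus,\ominus\}$. Append $\circ\,\beta$ to the normal form of $\alpha$. If the last two operations now coincide, merge the last two terms by associativity. This gives a normal form of $\sigma$.

The first entry of a direct sum is smaller than its last entry, and for a skew sum it is larger. So no permutation is both. This proves the second assertion and shows that $\sigma$ determines $\circ_r$. The part of \eqref{nf} to the left of $\circ_r$ is either $1$ or a sum of the other kind, so it cannot be split by $\circ_r$. It is therefore the shortest $\alpha$ for which $\sigma$ has the form $\alpha\circ_r\beta$. Thus $\sigma$ determines this part and $\tau_r$, and uniqueness follows by induction.

Finally, switching each of $\circ_1,\dots,\circ_r$ is a length-preserving bijection between the two kinds of permutations.
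\end{proof}

The $s_n$ are the large Schr\"oder numbers \cite{W}. The next facts about them are classical, as is the recurrence \eqref{rec} (see \cite{FZ}). We include a proof for completeness.

\begin{proposition}\label{ratio}
We have $s_{n-1}/s_n\to\rho$ and $\sum_{j\ge1}s_j\rho^j=q$. Consequently, $\sum_{j\ge1}2a_j\rho^j=q+\rho=1-q$.
\end{proposition}

\begin{proof}
By Proposition \ref{normal}, the formal power series $s=\sum_{n\ge1}s_nx^n$ satisfies
$$
s=x(1+2s+2s^2+\cdots)=x\,\frac{1+s}{1-s}.
$$
In terms of $u=1-x-2s$, this reads $u^2=1-6x+x^2$. Differentiating and multiplying by $u$ gives $(1-6x+x^2)u'=(x-3)u$, and comparing coefficients gives
\begin{equation}\label{rec}
(n+1)s_{n+1}=(6n-3)s_n-(n-2)s_{n-1},\qquad n\ge3.
\end{equation}
Let $t_n=s_{n+1}/s_n$. Then $t_n\ge1$, because $\sigma\mapsto1\oplus\sigma$ is injective, so \eqref{rec} yields $t_n=6-1/t_{n-1}+O(1/n)$. In particular, $t_n$ is bounded. As $6-1/t$ is continuous and increasing for $t\ge1$, both $\liminf t_n$ and $\limsup t_n$ solve $t=6-1/t$. The only solution with $t\ge1$ is $1/\rho$, so $t_n\to1/\rho$.

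It follows that $s(x)$ converges for $|x|<\rho$. As $x\uparrow\rho$ we have $u(x)^2\to0$, and monotone convergence gives $s(\rho)=\frac12(1-\rho)=q$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{thmpf}

A \emph{frame} $F$ is a normal form in which one term has been replaced by a blank $\square$. Filling the blank with any separable permutation $\tau$ gives the normal form of a separable permutation, which we denote by $F(\tau)$. The \emph{size} $|F|$ is defined by $|F(\tau)|=|F|+|\tau|$.

Let $\alpha$ be the value of the part of $F$ to the left of the blank. By Proposition \ref{normal}, the frames correspond bijectively to the expressions
\begin{equation}\label{frames}
\begin{aligned}
&\alpha\oplus\square\ominus\beta_1\oplus\beta_2\ominus\cdots\beta_g,
&&\alpha\ \text{indecomposable}&&(\chi=1),\\
&\alpha\ominus\square\oplus\beta_1\ominus\beta_2\oplus\cdots\beta_g,
&&\alpha\ \text{skew indecomposable}&&(\chi=0),
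\end{aligned}
\end{equation}
where $g\ge0$ and $\alpha,\beta_1,\dots,\beta_g$ are separable. Exactly $\lfloor(g+\chi)/2\rfloor$ of the $\beta_i$ are preceded by $\ominus$. Let $d$ be their total length. Appending $\oplus\,\beta$ does not change the existing entries of a permutation, while appending $\ominus\,\beta$ raises each of them by $|\beta|$. Therefore
\begin{equation}\label{begin}
F(\tau)\ \text{begins with}\
\begin{cases}
(\alpha+d)*(\tau+d+|\alpha|),&\chi=1;\\
(\alpha+d+|\tau|)*(\tau+d),&\chi=0.
\end{cases}
\end{equation}
(For example, $F=1\ominus1\oplus\square\ominus12\oplus1$ has $\chi=1$, $\alpha=21$, $g=2$ and $d=2$, and $F(132)=43\,576\,128$.)

\medskip
\noindent\emph{Step 1: Nested frames.}
Let $\bF=(F_1,F_2,\dots)$ be a finite or infinite sequence of frames, and let $\chi_i,\alpha_i,d_i$ belong to $F_i$. Define $W(\bF)=w_1*w_2*\cdots$, where
$$
w_i=\begin{cases}\alpha_i+h_i,&\chi_i=1;\\ \infty^{(|\alpha_i|)},&\chi_i=0,\end{cases}
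\qquad
h_i=\sum_{j\le i}d_j+\sum_{j<i}\chi_j|\alpha_j| .
$$
For a $k$-tuple $\bF$, put $|\bF|=\sum_{i=1}^k|F_i|$ and $\bF(\tau)=F_1(F_2(\cdots F_k(\tau)\cdots))$. Applying \eqref{begin} $k$ times shows that
\begin{equation}\label{prefix}
\begin{gathered}
\bF(\tau)\ \text{begins with}\ W(\bF),\ \text{except that each}\ \infty\\
\text{is replaced by an integer greater than}\ |\tau|.
\end{gathered}
\end{equation}

\medskip
\noindent\emph{Step 2: Random frames.}
Build a random frame $\Phi$ of the form \eqref{frames} as follows. Take $\chi,L,G$ independent, with the laws \eqref{laws}. Choose $\alpha$ uniformly among the $a_L$ permutations of length $L$ allowed by $\chi$, and let $g=G$. Independently, let $\beta_1,\beta_2,\dots$ be IID, each equal to a given separable permutation $\beta$ with probability $\rho^{|\beta|}/q$. Then for every frame $F$,
\begin{equation}\label{weight}
P(\Phi=F)=\frac12\cdot\frac{2\rho^{|\alpha|}}{1-q}\cdot(1-q)q^g\cdot\prod_{i=1}^g\frac{\rho^{|\beta_i|}}q=\rho^{|F|}.
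\end{equation}

Let $\Phi_1,\Phi_2,\dots$ be independent copies of $\Phi$. Each $|\beta_i|$ has the law of $R$, and $d$ is the sum of $\lfloor(G+\chi)/2\rfloor$ of these lengths. So the sequence of triples $(\chi_i,|\alpha_i|,d_i)$ has the same law as the sequence $(\chi^{(i)},L^{(i)},D^{(i)})$. Given these triples, the $\alpha_i$ with $\chi_i=1$ are independent uniform indecomposable separable permutations. The same holds for the corresponding $B_i-H_i$, since the intervals used in \eqref{X} are disjoint. Hence
\begin{equation}\label{ident}
W(\Phi_1,\Phi_2,\dots)\stackrel{\text{dist}}{=}X .
\end{equation}

\medskip
\noindent\emph{Step 3: The count.}
Fix $k\ge1$. For a $k$-tuple of frames $\bF$ with $|\bF|<n/2$, let
$$
A_n(\bF)=\{\bF(\tau):\tau\in\SEP(n-|\bF|)\}\subset\SEP(n).
$$
Here $|\tau|>|\bF|$, so the permutation inserted into each $F_i$ is strictly longer than every other term of the resulting normal form. Thus $\bF$ and $\tau$ can be read off from $\bF(\tau)$: write down the normal form, pass to its longest term, and do this $k$ times in all. Consequently, the sets $A_n(\bF)$ are disjoint and have $s_{n-|\bF|}$ elements. By Proposition \ref{ratio}, for each fixed $\bF$,
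\begin{equation}\label{count}
P_n^{\sep}(A_n(\bF))=\frac{s_{n-|\bF|}}{s_n}\longrightarrow\rho^{|\bF|}.
\end{equation}

Let $f:(\N^*)^k\to[0,1]$ be continuous, and evaluate $f$ on a longer sequence by using its first $k$ entries. Note that $W(\bF)$ has at least $k$ entries. By \eqref{prefix}, the minimum of $f$ on $A_n(\bF)$ tends to $f(W(\bF))$ as $n\to\infty$. Summing over the disjoint sets $A_n(\bF)$ and using \eqref{count} and Fatou's lemma, we get
$$
\liminf_{n\to\infty}E_n^{\sep}f\ \ge\ \sum_{\bF}\rho^{|\bF|}f(W(\bF))=Ef(X),
$$
where the sum is over all $k$-tuples of frames and the equality comes from \eqref{weight} and \eqref{ident}. The same inequality holds for $1-f$, so $E_n^{\sep}f\to Ef(X)$. Thus all finite-dimensional distributions converge. In the product topology, this is weak convergence.
\qed

\begin{remark}
The dependence between $\chi$ and $N$ can be seen in \eqref{frames}: the first operation after the blank is $\ominus$ precisely when $\chi=1$. It is also present in the chain of \cite[Section 3]{P2}. There the event $\{\chi=1,N=0\}$ corresponds to starting in the state $(+F)$, which has probability $\frac12(2-\sqrt2)$, in agreement with \eqref{joint}. That paper finds the correct laws of $\chi$ and $N$ separately, but does not compute their joint law.
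\end{remark}

\section{Proof of Proposition \ref{forced}}\label{proppf}

\noindent\emph{Part (i).}
We have $X'_1<\infty$ if and only if $\chi^{(1)}=1$, and in that case the smallest entry of $X'$ is $D^{(1)}+1$. With $\phi(z)=Ez^R$, it follows that
$$
E\big(z^{\min_iX'_i-1};\,X'_1<\infty\big)=\sum_{j\ge0}P(\chi^{(1)}=1,N^{(1)}=j)\,\phi(z)^j,\qquad0<z<1 .
$$
Since $\phi$ maps $(0,1)$ onto $(0,1)$, the law of $X'$ determines the coefficients on the right. Together with the law of $N^{(1)}$, they determine the joint law of $(\chi^{(1)},N^{(1)})$. The same applies to $X$. So $X'$ and $X$ have different laws, and the claim follows from Theorem \ref{thm}.

\medskip
\noindent\emph{Part (ii).}
This part does not use Theorem \ref{thm}. The only indecomposable permutation that begins with $1$ is $1$ itself. Thus $X'_1=1$ if and only if $\chi^{(1)}=1$, $N^{(1)}=0$ and $L^{(1)}=1$. Under independence, this has probability
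$$
\frac12\cdot\frac{\sqrt2}2\cdot\frac{2\rho}{1-q}=\frac{\sqrt2-1}2 .
$$
On the other hand, the permutation \eqref{nf} begins with $1$ if and only if none of the $\circ_i$ is $\ominus$. For $n\ge2$, the members of $\SEP(n)$ that begin with $1$ are therefore the permutations $1\oplus\tau$ with $\tau\in\SEP(n-1)$. Hence $P_n^{\sep}(\sigma_1=1)=s_{n-1}/s_n\to3-2\sqrt2$. As the set $\{\sigma_1=1\}$ is both open and closed, this alone rules out convergence to the law of $X'$.
\qed

\end{document}
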